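\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}
\title{Throughput-Optimal Multicast on Time-Varying Wireless Networks: Quasi-Polynomial Backlog Suffices and Polynomial Backlog Does Not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multicast without network coding in an $n$-node wireless network whose links and interference constraints change arbitrarily over time. Policies that fix the route of a packet at the source can need exponential backlog in this setting, and back-pressure keeps a queue for every subset of the destinations. We give an online policy that supports a fraction $1-\epsilon$ of the multicast capacity, on every topology, with backlog $\exp(O(\epsilon^{-3}\log^4(n/\epsilon)))$. The policy runs many time scales in parallel and exploits the fact that each part of a routing tree can be unpredictable on only a few of them. We also prove that polynomial backlog is impossible. On directed acyclic graphs without interference, every online uncoded policy needs backlog $n^{\Omega(\sqrt{\log n})}$ at any fixed load, however small, and $n^{\Omega(1/\epsilon)}$ at load $1-\epsilon$. On the same inputs, backlog $\sqrt n$ is enough with knowledge of the future, or with an erasure code at the source. Thus the logarithm of the optimal backlog is determined up to a polynomial, and coding has a superpolynomial advantage at rates that routing can support.
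\end{abstract}

\section{Introduction and Related Work}
In multicast, a source streams packets to a set of destinations, and relays copy the packets so that one transmission can serve many receivers. A single destination gives unicast, and the set of all nodes gives broadcast. For unicast, back-pressure \cite{TE,AL} reaches capacity without planning routes and keeps working when the topology changes.

Sinha, Paschos, Li and Modiano \cite{SPLM} sought a counterpart for traffic that is copied. Their motivation was that routing trees are hard to maintain in a changing network. They found an optimal broadcast policy for directed acyclic graphs (DAGs), and named arbitrary topologies and multicast as further targets. Later policies reach the multicast capacity of static networks. They either bind each packet to a tree \cite{UMW} or keep exponentially many queues \cite{Cai}. This leaves a basic question. When the network changes unpredictably, how much backlog, and hence delay, does uncoded multicast need in order to run near capacity?

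We show that the answer is quasi-polynomial. Our contributions are as follows.
\begin{itemize}
\item We design a deterministic policy for arbitrary topologies, destination sets, interference constraints and link variations. Its backlog exceeds that of a single queue served at $1-\epsilon$ times the current capacity by at most $\exp(O(\epsilon^{-3}\log^4(n/\epsilon)))$ (Theorem~\ref{thm:upper}). We know of no earlier subexponential bound for multicast in this generality.
\item We prove that every online uncoded policy needs backlog $n^{\Omega(\sqrt{\log n})}$ at any fixed load, and $n^{\Omega(1/\epsilon)}$ at load $1-\epsilon$ (Theorem~\ref{thm:lower}). This holds on DAGs, the class on which \cite{SPLM} solves broadcast.
\item We show that a Reed--Solomon code at the source removes the obstruction in these examples. The coding advantage in backlog is therefore superpolynomial.
\item We confirm the concern of \cite{SPLM} about trees. Any policy that fixes routes at the source needs backlog $2^{\Omega(\sqrt n)}$ (Lemma~\ref{lem:source}).
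\end{itemize}
Our policy is centralized. Like that of \cite{UMW}, it computes minimum-weight Steiner trees and max-weight activations. Its constants are too large for practical use, and the exponents in our two theorems do not match.

The closest earlier model is that of Awerbuch, Brinkmann and Scheideler \cite{ABS}, who studied anycast and multicast with adversarial links and injections. Andrews and Zhang \cite{AZ} treated routing and scheduling with adversarial link rates, and our frame-by-frame benchmark follows Neely \cite{Neely}. Tree-based multicast control goes back to Sarkar and Tassiulas \cite{ST}. The results of \cite{SPLM} were extended to time-varying DAGs in \cite{STM} and to graphs with cycles in \cite{SPM,UMW}. Coded multicast in adversarial dynamic networks is analyzed in \cite{HM}. For broadcast in a static undirected network, coding improves the completion time by at most a factor $O(\log n)$ \cite{EGP}.

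Several of our tools are borrowed. The virtual queues come from \cite{UMW} and the unicast subroutine from \cite{AL}. The tree decomposition is a variant of top trees \cite{top}, and its use for shortening dependencies resembles height reduction \cite{Zel}. The slow lane is analyzed in the manner of nearest-to-origin scheduling \cite{Gam}. That a bounded sequence is predictable on most time scales is known from \cite{Dru,FKT,QV}; we need a multiplicative version with an exponential tail. The lower bound uses partition systems from the hardness of set cover \cite{LY,Feige}.

Section~\ref{sec:model} gives the model and Section~\ref{sec:cap} defines the capacity. Section~\ref{sec:alg} presents the policy, Section~\ref{sec:lower} presents the lower bound, and Section~\ref{sec:conc} concludes. Proofs are in the appendices.

\section{The Wireless Network Model}\label{sec:model}
The network is a directed graph $(V,E)$ with $|V|=n$, a source $r$ and a nonempty set of destinations $\mathcal D\subseteq V\setminus\{r\}$. Time is slotted. At the start of slot $t$, some packets arrive at $r$ and a nonempty set $\mathcal S(t)\subseteq\{0,1,\dots,c\}^E$ of feasible rate vectors is revealed. The policy picks $s(t)\in\mathcal S(t)$ and sends at most $s_e(t)$ packets over each link $e$. The sets $\mathcal S(t)$ encode interference, fading and mobility. The arrivals and these sets form the \emph{input}, on which we make no statistical assumption.

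A node may send any packet that it holds at the start of the slot, and it may keep a copy. Packets are not coded unless we say so. A policy is \emph{online} if it does not use future input. A packet is \emph{delivered} once every destination has it. The \emph{backlog} is the number of packets that have arrived and are not delivered.

\section{Wireless Multicast Capacity}\label{sec:cap}
\subsection{Capacity of a frame}
A \emph{tree} is an out-tree rooted at $r$ that contains $\mathcal D$. We assume that one exists. Divide time into \emph{frames} of $w$ slots. Let $A_j$ be the number of arrivals in frame $j$, and let $Q_j$ be the backlog at its end.

\begin{definition}
The capacity $\Gamma_j$ of frame $j$ is the maximum of $\sum_T x_T$ over tree weights $x_T\ge0$ and vectors $\beta(t)\in\operatorname{conv}\mathcal S(t)$ such that
\begin{equation}\label{eq:cap}
\sum_{T\ni e}x_T\le\sum_{t\in\text{frame }j}\beta_e(t)\qquad\text{for all }e\in E.
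\end{equation}
An input has \emph{load at most $\theta$} if $A_j\le\theta\Gamma_j$ for all $j$.
\end{definition}

The links that carry a delivered packet contain a tree. Hence no uncoded schedule, even a clairvoyant one, can take more than $\Gamma_j$ packets from the source to all destinations within frame $j$. In a static network $\Gamma_j=w\lambda^*$, where $\lambda^*$ is the uncoded multicast capacity \cite{UMW}. For broadcast, Edmonds' theorem \cite{Edm} identifies $\lambda^*$ with the cut bound of \cite{SPLM}.

\subsection{Routes fixed at the source}
Condition \eqref{eq:cap} ignores the order in which links appear. A packet that follows a fixed route can miss a link, wait for it to return, and miss the next link as a result. These delays multiply.

Call a policy \emph{source-routed} if every copy leaving $r$ is bound to an inclusion-minimal tree that has been chosen by that time. The policies of \cite{ST,UMW} are of this kind.

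\begin{lemma}\label{lem:source}
Fix $\theta\in(0,1)$. For large $n$ there are a DAG with one destination and a random input of load at most $\theta$, with $c=1$ and $w=O(n)$, on which the expected backlog of every online source-routed policy reaches $2^{\Omega(\sqrt{\theta n})}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:source}.
\end{IEEEproof}

\section{Multicast Algorithm}\label{sec:alg}
Our policy plans a tree for each packet, but it does not wait for the links of that tree. If a part of the tree is unavailable, the packet jumps over it along the routes of newer plans. The skipped part is served later in a slow lane. Jumps and the slow lane cost a polylogarithmic factor in capacity, so they must be rare on \emph{every} link. We arrange this by splitting the traffic among $L$ time scales.

Fix $\epsilon\in(0,1)$ and set
\begin{gather*}
u=\lceil7/\epsilon\rceil,\quad \eta=\tfrac1{u+1},\quad M=6n^3,\quad \Lambda=3n/\eta,\\
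d=\lceil\log_{3/2}n\rceil+2,\quad N=\lceil128\eta^{-2}\ln(M/\eta)\rceil,\\
L=10Nud^2,\quad C=L(u+2),\quad K=n(C+wc)/\eta,\\
\sigma=n^2(K+C),\quad \tau=(24n\sigma CM)^2.
\end{gather*}

\subsection{Plans and reservations}
Each link $e$ has a queue of $Z_e$ \emph{reservations}, initially empty. Write $Z(T)=\sum_{e\in T}Z_e$. Every slot has two stages.
\begin{enumerate}
\item While some tree $T$ has $Z(T)\le K$, \emph{issue a plan} with tree $T$. This adds $C$ reservations to each link of $T$.
\item Choose $s(t)\in\mathcal S(t)$ to maximize $\sum_e s_e(Z_e-c)^+$. Each link $e$ \emph{serves} and removes $\min\{s_e(t),Z_e\}$ reservations.
\end{enumerate}
A served reservation is permission to send one packet over its link. Plans do not depend on the arrivals.

\begin{lemma}\label{lem:plans}
At most $\sigma$ reservations are pending at any time. In any run of consecutive frames, the number of plans issued is at least $\big((1-\eta)\sum_j\Gamma_j-\sigma^2\big)/C$.
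\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:plans}.
\end{IEEEproof}

From now on, plans serve as the clock. A \emph{round} contains $\tau$ consecutive plans and lasts until the next plan after them is about to be issued.

\subsection{Pieces and steps}
A \emph{piece} of a tree is a nonempty set $F$ of links forming a subtree. Its root $a(F)$ is its \emph{entry}, and one of its nodes $b(F)$ is designated as its \emph{exit}. The whole tree is a piece with entry and exit $r$.

\begin{lemma}\label{lem:split}
A piece $F$ with at least two links can be partitioned into an ordered list of at most four pieces, called its \emph{parts}, with these properties. Each part has at most $2|F|/3$ links. The entry of each part is $a(F)$ or the exit of an earlier part. The node $b(F)$ is $a(F)$ or the exit of a part.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:split}.
\end{IEEEproof}

Split the tree of each plan recursively, down to single links. The \emph{steps} of a piece $F$ are the following paths, in order. If $F$ is a single link, that link comes first, as a \emph{direct} step. Otherwise the steps of the parts come first. In both cases, if $a(F)\ne b(F)$, the last step is the \emph{jump} of $F$, which is the tree path from $a(F)$ to $b(F)$.

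A plan has fewer than $2n$ pieces and at most $3n$ steps. Each link lies in at most $d-1$ pieces and on at most $d$ steps. The \emph{label} of a step consists of its position in the plan, its kind (direct or jump) and its two end nodes. There are at most $M$ labels, and a plan has at most one step with a given label. Jumps of different plans may have the same label and different paths.

\subsection{Channels}
A \emph{channel} belongs to a label and has an integer \emph{share} $\gamma$. A plan with that label marks $\gamma$ of its reservations for the channel, on each link of the corresponding step. We use the following channels.
\begin{itemize}
\item A direct label has $L$ \emph{direct channels}, each of share $u+1$.
\item A jump label has one \emph{jump channel}, of share $6Nu$.
\item Every label has one \emph{slow channel}, of share $4Nud$.
\end{itemize}
A plan marks at most $L(u+1)+6Nud+4Nud^2\le C$ reservations on a link, so the marking is possible.

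\begin{lemma}\label{lem:channel}
Consider a channel of share $\gamma$ whose label has end nodes $a$ and $b$. At the start of a round, give it an ordered list of packets held at $a$. Suppose that $x$ plans of the round have its label, where $x$ is not known in advance. There is an online rule, using only the reservations of this channel, that brings all but at most $6n\sigma C\sqrt\tau$ of the first $\gamma x$ listed packets to $b$ within the round.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:channel}.
\end{IEEEproof}

The policy simulates an \emph{ideal system}, in which each channel moves exactly the first $\gamma x$ packets of its list in each round, or the whole list if it is shorter. All lists are computed in the ideal system and then handed to the rule of Lemma~\ref{lem:channel}. A packet is \emph{spoiled} when one of its ideal moves fails to happen physically. It is then replaced by a dummy, and the simulation continues unchanged.

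\subsection{Time scales}
For $1\le k\le L+1$, cut the rounds into consecutive \emph{windows of class $k$}, each of $\Lambda^{k-1}$ rounds. A window $W$ of class $k\le L$ lies in a \emph{parent} window of class $k+1$. We call $W$ \emph{late} if it is among the last $3n$ of the $\Lambda$ windows in its parent. The $i$th window of the same class after $W$ is denoted by $W+i$. Windows of class $L+1$ are called \emph{blocks}. Let $X_\ell(W)$ be the number of plans in $W$ that have label $\ell$.

\begin{definition}
Let $\ell$ be a label with position $i$. A window $W$ of class at most $L$ is \emph{bad for $\ell$} if it is not late and
\[
X_\ell(W+i)<(1-\eta)X_\ell(W).
\]
A plan is \emph{exceptional} if, for one of its labels, at least $N$ of the $L$ windows containing the plan are bad.
\end{definition}

\begin{lemma}\label{lem:scales}
For every sequence of plans, at most a fraction $\eta$ of the plans in each block are exceptional.
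\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:scales}.
\end{IEEEproof}

\subsection{The multicast policy}
An \emph{epoch} consists of $(M+1)^{3d}/\eta$ blocks. Algorithm~\ref{alg} describes one epoch in the ideal system. A packet \emph{attempts} a piece $F$, whose entry holds it, as follows.
\begin{enumerate}
\item If $F$ is a single link, the packet requests its direct step. Otherwise it attempts the parts of $F$ in order, and stops at the first part that fails.
\item If the request is granted, or if all parts succeed, then $F$ \emph{succeeds}.
\item Otherwise the packet \emph{defers} $F$. If $a(F)=b(F)$, then $F$ succeeds. If not, the packet requests the jump of $F$. Then $F$ succeeds if this request is granted, and \emph{fails} otherwise.
\end{enumerate}
By Lemma~\ref{lem:split} and induction, the exit of a successful piece holds the packet, and so does the entry of every attempted piece.

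\begin{algorithm}
\caption{One epoch of the multicast policy}\label{alg}
\begin{algorithmic}[1]
\STATE Each plan takes $Lu$ packets from the source queue, using dummies if the queue is empty. It assigns $u$ of them to each class $k=1,\dots,L$.
\STATE Let a packet have class $k$, and let $W$ be the class-$k$ window containing its plan. If $W$ is late, the packet is abandoned. Otherwise it attempts the whole tree.
\STATE A request for the $i$th step is listed from the start of $W+i$. It is \emph{granted} if the channel moves the packet during $W+i$, and is withdrawn otherwise. Direct requests of class $k$ use the $k$th direct channel of the label. Jump requests use the jump channel, with lower classes listed first.
\STATE At most $4Nu$ packets of a plan may defer the same piece. Any further packet that tries to do so is abandoned.
\STATE At the end of its block, a packet that was not abandoned gets one \emph{task} for every step of every maximal piece that it deferred.
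\STATE An unfinished task is listed in the slow channel of its label once the start node of its step holds the packet. Lower generations, defined below, are listed first.
\STATE At the end of the epoch, all tasks are cancelled and all undelivered packets return to the source queue.
\end{algorithmic}
\end{algorithm}

Consider a task for a step that starts at node $v$, inside a maximal deferred piece $F$. Its \emph{generation} is one plus the least number of steps of $F$ that can be chained to lead from $a(F)$ to $v$. The entry of a part can be reached from the entry of its parent by at most three jumps. Hence generations are at most $3d$.

\begin{theorem}\label{thm:upper}
For every network, every input and every $j$, the policy satisfies
\[
Q_j\le B+\max_{1\le i\le j}\sum_{l=i}^{j}\big(A_l-(1-\epsilon)\Gamma_l\big),
\]
where
\[
B=(wc)^{O(1)}\exp\big(O(\epsilon^{-3}\log^4(n/\epsilon))\big).
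\]
In particular, $Q_j\le B$ on every input of load at most $1-\epsilon$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

The maximum in the theorem is at most the length of a single queue with arrivals $A_l$ and service $(1-\epsilon)\Gamma_l$. So the theorem also covers random inputs. For example, it gives bounded mean backlog in a static network with i.i.d.\ arrivals of finite variance and rate below $(1-\epsilon)\lambda^*$.

The theorem applies as well when a transmission by a node $v$ is heard by a fixed set of neighbors, as in \cite{P2M}. Represent the transmission by a link from $v$ to an auxiliary node, and join that node to the neighbors by permanent links of rate $c$. Moves on these permanent links are only bookkeeping, since the neighbors have already heard the packet.

\section{A Lower Bound for All Online Policies}\label{sec:lower}
We now show that the superpolynomial dependence on $n$ and the exponential dependence on $1/\epsilon$ are both necessary.

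\begin{theorem}\label{thm:lower}
In each case below, for all sufficiently large $n$, there are a DAG on $n$ nodes and a random input with on/off links of unit rate, no interference and $w\le n$, such that the stated bound holds. The bound is on the long-run average of $\mathbb E[Q_j]$. It applies to every online uncoded policy, even a randomized one that knows the distribution of the input.
\begin{enumerate}
\item[(a)] For any fixed $\theta\in(0,1)$, the load is at most $\theta$ and the average backlog is $n^{\Omega(\sqrt{\theta\log n})}$.
\item[(b)] For any $\epsilon\in[n^{-1/20},1/192]$, the load is at most $1-\epsilon$ and the average backlog is $n^{\Omega(1/\epsilon)}$.
\end{enumerate}
On the same inputs, at most $\sqrt n$ packets arrive per frame. They can all be delivered within that frame by a clairvoyant uncoded schedule, and also by an online policy that codes only at the source.
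\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

The network consists of levels of gadgets. Each gadget switches among many configurations, and deeper levels switch more slowly. A gadget forwards a packet efficiently only if it has received that packet on all inputs in the same configuration. Waiting for a configuration to return makes the packet too late for the next level. Mixing configurations instead leads to a coupon-collector loss.

Let $B^*$ be the best worst-case backlog of an online uncoded policy at load $1-\epsilon$, with $w,c\le n$ and $n^{-1/20}\le\epsilon\le1/2$. The two theorems give
\[
\Omega\big(\log^{3/2}n+\epsilon^{-1}\log n\big)\le\log B^*\le O\big(\epsilon^{-3}\log^4n\big).
\]

\section{Conclusion}\label{sec:conc}
Uncoded multicast can track the capacity of an arbitrarily varying wireless network with quasi-polynomial backlog. Polynomial backlog is impossible even on DAGs at light load, so no extension of the method of \cite{SPLM} to multicast can give it. The exact exponent of $\log n$ in $\log B^*$, which lies between $3/2$ and $4$, remains open. So does the question of whether a local policy can achieve quasi-polynomial backlog.

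\begin{thebibliography}{99}
\bibitem{TE} L. Tassiulas and A. Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' \emph{IEEE Trans. Autom. Control}, 1992.
\bibitem{AL} B. Awerbuch and T. Leighton, ``Improved approximation algorithms for the multi-commodity flow problem and local competitive routing in dynamic networks,'' \emph{STOC}, 1994.
\bibitem{SPLM} A. Sinha, G. Paschos, C.-P. Li and E. Modiano, ``Throughput-optimal multihop broadcast on directed acyclic wireless networks,'' arXiv:1507.05240.
\bibitem{UMW} A. Sinha and E. Modiano, ``Optimal control for generalized network-flow problems,'' arXiv:1611.08641.
\bibitem{Cai} Y. Cai, J. Llorca, A. M. Tulino and A. F. Molisch, ``Decentralized control of distributed cloud networks with generalized network flows,'' arXiv:2204.09030.
\bibitem{ABS} B. Awerbuch, A. Brinkmann and C. Scheideler, ``Anycasting and multicasting in adversarial systems: Routing and admission control,'' Tech. Rep., Johns Hopkins University, 2002.
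\bibitem{AZ} M. Andrews and L. Zhang, ``Routing and scheduling in multihop wireless networks with time-varying channels,'' \emph{ACM Trans. Algorithms}, 2007.
\bibitem{Neely} M. J. Neely, ``Universal scheduling for networks with arbitrary traffic, channels, and mobility,'' arXiv:1001.0960.
\bibitem{ST} S. Sarkar and L. Tassiulas, ``A framework for routing and congestion control for multicast information flows,'' \emph{IEEE Trans. Inf. Theory}, 2002.
\bibitem{STM} A. Sinha, L. Tassiulas and E. Modiano, ``Throughput-optimal broadcast in wireless networks with dynamic topology,'' arXiv:1604.00576.
\bibitem{SPM} A. Sinha, G. Paschos and E. Modiano, ``Throughput-optimal multi-hop broadcast algorithms,'' arXiv:1604.00446.
\bibitem{HM} B. Haeupler and M. M\'edard, ``One packet suffices: Highly efficient packetized network coding with finite memory,'' arXiv:1102.3204.
\bibitem{EGP} G. Emdin, R. Guerraoui and A. Paramonov, ``On the completion time of broadcast,'' arXiv:2611.37489.
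\bibitem{top} S. Alstrup, J. Holm, K. de Lichtenberg and M. Thorup, ``Maintaining information in fully dynamic trees with top trees,'' \emph{ACM Trans. Algorithms}, 2005.
\bibitem{Zel} A. Zelikovsky, ``A series of approximation algorithms for the acyclic directed Steiner tree problem,'' \emph{Algorithmica}, 1997.
\bibitem{Gam} D. Gamarnik, ``Stability of adaptive and nonadaptive packet routing policies in adversarial queueing networks,'' \emph{SIAM J. Comput.}, 2003.
\bibitem{Dru} A. Drucker, ``High-confidence predictions under adversarial uncertainty,'' \emph{ACM Trans. Comput. Theory}, 2013.
\bibitem{FKT} U. Feige, T. Koren and M. Tennenholtz, ``Chasing ghosts: Competing with stateful policies,'' arXiv:1407.7635.
\bibitem{QV} M. Qiao and G. Valiant, ``A theory of selective prediction,'' arXiv:1902.04256.
\bibitem{LY} C. Lund and M. Yannakakis, ``On the hardness of approximating minimization problems,'' \emph{J. ACM}, 1994.
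\bibitem{Feige} U. Feige, ``A threshold of $\ln n$ for approximating set cover,'' \emph{J. ACM}, 1998.
\bibitem{Edm} J. Edmonds, ``Edge-disjoint branchings,'' in \emph{Combinatorial Algorithms}, 1973.
\bibitem{P2M} A. Sinha and E. Modiano, ``Throughput-optimal broadcast in wireless networks with point-to-multipoint transmissions,'' arXiv:1702.05197.
\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lem:source}}\label{app:source}
Take the source $r$, a relay, layers $0,\dots,m-1$ of $q=\lceil8m/\theta\rceil$ nodes each, and the destination, in this order. Join consecutive layers completely. We can choose $m=\Theta(\sqrt{\theta n})$ and pad with isolated nodes.

Group the slots into \emph{beats} of $m+2$ slots. Layer $k$ has one active node, which is redrawn uniformly every $2^k$ beats. In each beat, the links of the path through the active nodes are on one at a time, from the last link to the first. A frame has $q$ beats and $\lfloor\theta q\rfloor$ arrivals, so the load is at most $\theta$.

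Consider a copy that leaves $r$ in beat $t$ with a fixed path. Let $J_k$ be the aligned interval of $2^k$ beats that contains $t$. The copy cannot enter layer $0$ before $J_0$ ends.

Suppose that it cannot enter layer $k$ before $J_k$ ends. To enter that layer before $J_{k+1}$ ends, it needs the draw for the second half of $J_{k+1}$ to be made after $t$ and to hit its path. This has probability at most $1/q$. Otherwise it enters neither layer $k$ nor the next layer before $J_{k+1}$ ends.

So the copy arrives within $J_m$ with probability at most $m/q\le\theta/8$. In the first $2^m$ beats, at most $2^m$ copies leave $r$ and at least $\theta2^m/2$ packets arrive. The expected backlog is then at least $3\theta2^m/8$.

\section{Proof of Lemma~\ref{lem:plans}}\label{app:plans}
A link gains reservations only when $Z_e\le K$. Hence $Z_e\le K+C$ and $\sum_eZ_e\le\sigma$.

Let $\Phi=\frac12\sum_eZ_e^2$, so that $0\le\Phi\le\sigma^2$. A plan raises $\Phi$ by at most $C(K+nC)$. The service in slot $t$ lowers $\Phi$ by at least $\sum_es_e(t)(Z_e-c)^+$.

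Fix frame $j$, and let $z$ be the vector of queue lengths after stage 1 of its first slot. Then $z(T)>K$ for every tree $T$. At every activation in the frame, $Z_e-c\ge z_e-wc$. Let $x$ and $\beta$ attain $\Gamma_j$. By the max-weight choice and \eqref{eq:cap}, the service in the frame lowers $\Phi$ by at least
\begin{align*}
\sum_t\sum_e\beta_e(t)(z_e-wc)^+&\ge\sum_Tx_T\big(z(T)-nwc\big)\\
&\ge(K-nwc)\Gamma_j.
\end{align*}
Sum over the frames and use $K-nwc\ge(1-\eta)(K+nC)$.

\section{Proof of Lemma~\ref{lem:split}}\label{app:split}
A \emph{branch} at a node is one of its outgoing links together with all links below that link. Let $m$ be a deepest node with at least $|F|/3$ links of $F$ below it. Each branch at $m$ has at most $\lceil|F|/3\rceil\le2|F|/3$ links. If some branch has at least $|F|/3$ links, call it $F'$. Otherwise form $F'$ by adding branches at $m$ until the total reaches $|F|/3$. In both cases $F'$ and $F''=F\setminus F'$ have at most $2|F|/3$ links.

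Write $a=a(F)$ and $b=b(F)$. If $b$ is a node of $F'$, the parts are $F''$ with entry and exit $(a,m)$, followed by $F'$ with $(m,b)$.

Otherwise let $v$ be the last common node of the paths from $a$ to $m$ and from $a$ to $b$. The parts are, in order:
\begin{itemize}
\item the links of $F''$ that are not below $v$, with $(a,v)$;
\item the branch of $F''$ at $v$ that leads to $m$, with $(v,m)$;
\item the other branches of $F''$ at $v$, with $(v,b)$;
\item $F'$, with $(m,m)$.
\end{itemize}
An empty part has equal entry and exit, and is dropped.

\section{Proof of Lemma~\ref{lem:channel}}\label{app:channel}
Extend the list with dummies, and ignore reservations created in earlier rounds. Node $a$ has height $h=\sqrt\tau$ and node $b$ has height $0$. Every other node has a buffer for this channel, emptied at the start of the round, and its height is the number of packets in that buffer. The \emph{drop} of a link is the height of its tail minus the height of its head.

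Process served reservations one at a time. If the drop of the link exceeds $nc$, move one packet across it. Node $a$ sends packets in list order. No marked link enters $a$ or leaves $b$, and all heights stay in $[0,h]$. A node receives fewer than $nc$ packets per slot, so a sender always has a packet that it held at the start of the slot.

Let $y$ be the number of packets that leave $a$. Let $\Psi$ be the sum of $H(H+1)/2$ over the heights $H$ of the nodes other than $a$ and $b$. A move across a drop $g$ changes $\Psi$ by at most $-(g-1)$, plus $h$ if the move starts at $a$. Since $\Psi$ starts at $0$ and is nonnegative,
\begin{equation}\label{eq:drop}
\sum_{\text{served reservations}}(\text{drop at service}-nc)\le hy.
\end{equation}

The reservations of the round form $X=\gamma x\le C\tau$ paths from $a$ to $b$. At the moment a path is created, its drops sum to $h$. There are at most $nX$ reservations, and hence at most $nX$ moves. Each move changes by at most $2$ the drop of each of at most $\sigma$ pending reservations. At most $\sigma$ reservations remain unserved, each with final drop at most $h$. With \eqref{eq:drop}, these facts give
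\[
hX\le hy+n^2cX+2\sigma nX+\sigma h.
\]
Since $nc\le\sigma$, we get $X-y\le\sigma+3n\sigma C\sqrt\tau$. At most $nh$ packets remain in the buffers. The two losses add up to at most $6n\sigma C\sqrt\tau$.

\section{Proof of Lemma~\ref{lem:scales}}\label{app:scales}
Fix a label $\ell$ with position $i$, and put $\kappa=\eta^2/64$. Let $f(W)\in[0,1]$ be the fraction of plans in $W$ that have label $\ell$. For a window $W$ of class $k$, let $\Phi(W)$ be the average over its rounds $t$ of
\[
\sqrt{f(t)}\,(1+\kappa)^{b_k(t)},
\]
where $b_k(t)$ counts the bad windows of class less than $k$ that contain $t$. We prove by induction on $k$ that
\begin{equation}\label{eq:hell}
\Phi(W)\le\sqrt{f(W)}.
\end{equation}

Equality holds if $k=1$ or $f(W)=0$. Otherwise let $W_1,\dots,W_\Lambda$ be the windows with parent $W$, and put
\[
y_j=\sqrt{f(W_j)/f(W)},\qquad v=\frac1\Lambda\sum_j(y_j-1)^2.
\]
The average of $y_j^2$ is $1$, so the average of $y_j$ is $1-v/2$.

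If $W_j$ is bad, then $j+i\le\Lambda$ and $y_{j+i}\le(1-\eta/2)y_j$. We claim that in this case
\[
(y_j-1)^2+(y_{j+i}-1)^2\ge\eta^2y_j/16.
\]
For $y_j<1/2$, the first term is at least $1/4$, which suffices. For $y_j\ge1/2$, the left side is at least $(y_j-y_{j+i})^2/2\ge\eta^2y_j^2/8$, which also suffices. Summing over the bad windows gives $\frac1\Lambda\sum_{W_j\text{ bad}}y_j\le32v/\eta^2$. By the induction hypothesis,
\[
\Phi(W)\le\sqrt{f(W)}\Big(1-\frac v2+\frac{32\kappa v}{\eta^2}\Big)=\sqrt{f(W)}.
\]

Apply \eqref{eq:hell} to a block, and use $f(t)\le\sqrt{f(t)}$. The plans that have label $\ell$ and lie in at least $N$ windows bad for $\ell$ form a fraction at most
\[
(1+\kappa)^{-N}\le e^{-\kappa N/2}\le\eta/M
\]
of the block. Sum over the labels.

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
A block takes $P=Lu\tau\Lambda^L$ packets, and an epoch takes $P_0=P(M+1)^{3d}/\eta$. Steps 1--3 below concern the ideal system.

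\emph{Step 1: A request is granted unless its window is bad.} Let $W$ be a class-$k$ window that is neither late nor bad for a label $\ell$ with position $i$. Put $W'=W+i$. The class-$k$ requests with label $\ell$ that are listed during $W'$ all come from plans in $W$. They are listed from the start of $W'$, and their number is at most
\[
uX_\ell(W)\le(u+1)X_\ell(W').
\]
A direct channel can make $(u+1)X_\ell(W')$ moves during $W'$, so it grants all of them.

The jump channel can make $6NuX_\ell(W')$ moves during $W'$. A packet makes all its requests within the parent of the window containing its plan. So every request of a lower class that is granted during $W'$ comes from a plan in $W'$. By line 4 of the algorithm, there are at most $4NuX_\ell(W')$ such requests. If a class-$k$ request were never granted, every move would be spent on other requests of class at most $k$. This is impossible, because $4Nu+u+1\le6Nu$.

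\emph{Step 2: Line 4 abandons only packets of exceptional plans.} Suppose a packet tries to defer a piece $F$. Then either the direct step of $F$ was refused, or a part of $F$ failed, in which case the jump of that part was refused. By Step 1, the window of the packet is bad for one of at most four labels determined by $F$. If the plan is not exceptional, this happens in fewer than $4N$ classes. Each class has $u$ packets, so the quota $4Nu$ is not exceeded.

\emph{Step 3: The slow lane leaves few packets unfinished.} Say that a task is \emph{born} in the round of its plan. A packet has at most one task per label, since its maximal deferred pieces are disjoint. A step belongs to at most $d$ nested pieces. So line 4 implies that a plan gives birth to at most $4Nud$ tasks for each of its labels. This number is the share of the slow channel.

For a round $t$ of the epoch, count the packets that belong to the block containing $t$ or have an unfinished task of generation at most $g$ at the start of $t$. Let $Y_g$ be the maximum of this count over $t$. We include the end of the epoch as a value of $t$, with an empty block. Then $Y_0\le P$.

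Fix $g\ge1$, a label $\ell$, and the end of some round. Consider only tasks with label $\ell$ and generation at most $g$. Let $t_0$ be the latest round so far in which all listed tasks of this kind were completed. The first round of the epoch qualifies, so $t_0$ exists.

A task born by round $t_0$ and unfinished after it was not listed in $t_0$. Hence either its packet belongs to the block containing $t_0$, or its start node did not hold the packet. In the second case, the last step of a shortest chain to that node was an unfinished task of lower generation. So there are at most $Y_{g-1}$ such tasks.

In each later round, the channel spends all its moves on tasks of the kind considered. It therefore completes at least as many as are born. Thus at most $Y_{g-1}$ of them are born and unfinished. Summing over the labels gives $Y_g\le P+MY_{g-1}$, and hence
\[
Y_{3d}\le(M+1)^{3d}P=\eta P_0.
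\]

\emph{Step 4: An epoch delivers most of its packets.} Take a packet that is not abandoned. Every link of its tree was either crossed by a direct step or lies in a maximal deferred piece. The tasks of such a piece include all its direct steps. So the packet is delivered if it finishes its tasks and is not spoiled. There are four kinds of loss.
\begin{itemize}
\item Late windows account for a fraction $3n/\Lambda=\eta$ of the packets.
\item Line 4 abandons at most a fraction $\eta$, by Step 2 and Lemma~\ref{lem:scales}.
\item At most a fraction $\eta$ have unfinished tasks, by Step 3.
\item There are at most $2LM$ channels. By Lemma~\ref{lem:channel}, a round spoils at most $12LMn\sigma C\sqrt\tau=L\tau/2\le\eta Lu\tau$ packets. This is again a fraction at most $\eta$.
\end{itemize}
Hence an epoch that takes no dummies in line 1 delivers at least $(1-4\eta)P_0$ packets.

\emph{Step 5: The backlog.} Let $i\le j$ be the last frame in which line 1 took a dummy. At that moment the source queue was empty, so the backlog was at most $P_0$.

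Of the plans issued in frames $i+1,\dots,j$, all but two epochs' worth lie in epochs that start and finish within these frames. Also
\[
(1-4\eta)\,\frac{Lu}{C}\,(1-\eta)\ge1-7\eta\ge1-\epsilon.
\]
By Lemma~\ref{lem:plans} and Step 4, these frames deliver at least
\[
(1-\epsilon)\sum_{l=i+1}^j\Gamma_l-\sigma^2-2P_0
\]
packets. Since $\Gamma_i\le nwc$, the theorem follows with $B=3P_0+\sigma^2+nwc$. If line 1 has never taken a dummy, apply the same count to frames $1,\dots,j$.

Finally, $L=O(\epsilon^{-3}\log^3(n/\epsilon))$ and $\log\Lambda=O(\log(n/\epsilon))$, while $\sigma$ and $\tau$ are polynomial in $n,w,c$ and $1/\epsilon$. This gives the stated bound on $B$.

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
This appendix has its own notation. We use two standard Chernoff bounds for a sum $X$ of independent indicators:
\[
\Pr(X<\tfrac12\mathbb EX)\le e^{-\mathbb EX/8},\quad
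\Pr(X\ge a)\le2^{-a}\ \text{ if }a\ge6\,\mathbb EX.
\]

\subsection{The network}
Let $\rho=\lfloor n^{1/4}\rfloor$ and $q=\rho^2$. There are levels $0,\dots,d$, with $d\ge3$, and level $k$ has $W_k$ \emph{gadgets}. Put $W_{-1}=1$. Unused nodes are isolated.

A gadget $G$ at level $0$ has a node $(G,\xi)$ for each \emph{symbol} $\xi\in\mathbb Z_q$. A gadget $G$ at level $k\ge1$ has a node $(G,\xi,F)$ for each symbol $\xi$ and each gadget $F$ at level $k-1$. At level $d$ there is only one symbol, and all nodes are destinations. At any time each gadget has one \emph{active} symbol, and the nodes with that symbol are active.

For a gadget $G$ at level $k$ with $1\le k<d$, and for each $\xi$, fix a \emph{wiring} $h_{G,\xi}$. This is a map from the gadgets at level $k+1$ to those at level $k-1$. The node $(G,\xi,h_{G,\xi}(G'))$ \emph{serves} $G'$. At level $0$, each node serves all gadgets at level $1$.

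A frame consists of a loading slot followed by $q$ \emph{beats} of $d$ slots. In the loading slot, the links from $r$ to all level-$0$ nodes are on. Slot $k+1$ of a beat connects level $k$ to level $k+1$. In that slot, for every $G$ at level $k$ and $G'$ at level $k+1$, one link is on. It goes from the active node of $G$ that serves $G'$ to the active node $(G',\xi',G)$.

A \emph{$k$-phase} is an aligned run of $\rho^{k-1}$ beats. A \emph{period} is a $d$-phase. It has $T=\rho^{d-1}$ beats and consists of whole frames. The symbols evolve as follows, with all draws independent and uniform.
\begin{itemize}
\item After each loading slot, every level-$0$ gadget draws a symbol. It adds $1$ to the symbol at each later beat of the frame.
\item For $1\le k<d$, every level-$k$ gadget draws a symbol at the start of each $(k+1)$-phase. It adds $1$ at each later $k$-phase of that $(k+1)$-phase.
\end{itemize}
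In particular, a level-$k$ symbol is active in at most one $k$-phase of any $(k+1)$-phase. At most $q$ packets arrive per frame, all at its start.

In each beat, every active node above level $0$ has exactly one incoming link that is on, and this link comes from an active node. A clairvoyant schedule loads the $i$th packet on the level-$0$ nodes that will be active in beat $i$, and floods it in that beat. Hence $\Gamma_j\ge q$.

An online source can instead load the $qW_0$ level-$0$ nodes with distinct symbols of a Reed--Solomon code of dimension $q$. In each beat, the active nodes pass on what they were loaded with or have just received. A level-$0$ node is active only once per frame. So every destination gets $q$ distinct code symbols and can decode. This proves the last assertion of the theorem.

\subsection{Waiting rarely helps}
Fix an online uncoded policy and a period. We consider only the packets that arrive in this period, of which there are at most $T$. For such a packet $p$, let $R_k(p)$ be the number of level-$k$ nodes that receive $p$ during the period, divided by $W_kW_{k-1}$. Put $R(p)=\sum_{k<d}R_k(p)$. Counting the links that are on gives
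\begin{equation}\label{eq:budget}
\sum_pR_k(p)\le T\qquad(0\le k<d).
\end{equation}

Let $J$ be a $(k+1)$-phase. A level-$k$ gadget is \emph{lucky} for $p$ in $J$ if one of its nodes that is active during $J$ received $p$ before $J$, or shares its symbol with a node that did. Put $\beta=1/(8d)$. In both parts of the theorem we will choose a number $R$ such that
\begin{equation}\label{eq:cond}
W_k\ge8d^2\log_2n,\qquad \rho\ge48dRW_k\qquad(0\le k\le d).
\end{equation}

\begin{lemma}\label{lem:luck}
With probability at least $1/2$, the following holds for every $p$ with $R(p)\le R$. For all $k<d$ and every $(k+1)$-phase $J$ of the period, at most $\beta W_k$ gadgets at level $k$ are lucky for $p$ in $J$.
\end{lemma}
\begin{IEEEproof}
Fix $p$, $k$ and $J$. Condition on the history just before the draws that determine the level-$k$ symbols in $J$. This fixes the set of level-$k$ nodes that receive $p$ before $J$. If the set has more than $RW_kW_{k-1}$ nodes, then $R(p)>R$.

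Otherwise, note that a given symbol is active during $J$ with probability at most $1/\rho$. So the number of lucky gadgets is a sum of independent indicators with mean at most $RW_kW_{k-1}/\rho\le\beta W_k/6$. It exceeds $\beta W_k$ with probability at most $2^{-\beta W_k}\le n^{-d}$. There are at most $dT^2\le dn^{d/2}$ triples $(p,k,J)$.
\end{IEEEproof}

We show that, on the event of Lemma~\ref{lem:luck}, the period ends with backlog at least $\delta T$. Here $\delta=\theta/4$ in part (a) and $\delta=\epsilon/2$ in part (b). At most $q$ packets arrive per frame. So the backlog is then at least $\delta T/2$ at the ends of at least a fraction $\delta/2$ of the frames in the period. The average of $\mathbb E[Q_j]$ is therefore at least $\delta^2T/8$, which is $n^{\Omega(d)}$ in both parts.

\subsection{Part (a)}
Let $\lfloor\theta q\rfloor$ packets arrive per frame, and set
\begin{gather*}
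d=\lfloor\tfrac18\sqrt{\theta\ln n}\rfloor,\qquad R=4d/\theta,\qquad \mu=\tfrac12e^{-4R},\\
f=\lceil e^{2R}\ln^3n\rceil,\qquad W_k=f^{k+1},\qquad K=48\mu^{-1}\ln n.
\end{gather*}
Since $dR\le(\ln n)/16$, we have $W_d\le n^{1/8+o(1)}$. For large $n$, the network has at most $n$ nodes, \eqref{eq:cond} holds, and
\begin{equation}\label{eq:growth}
\mu f^2\ge16\ln n,\qquad KR\le\beta f^2.
\end{equation}

Let $\mathcal G$ be a set of gadgets at a level $k$ with $1\le k<d$, and let $U$ be a set of their nodes. Say that $G\in\mathcal G$ \emph{misses} $G'$ if no node of $G$ in $U$ serves $G'$. Write $U_{G,\xi}$ for the set of nodes in $U$ with gadget $G$ and symbol $\xi$, and put
\[
\pi(\mathcal G,U)=\frac1{W_k}\sum_{G\in\mathcal G}\prod_\xi\Big(1-\frac{|U_{G,\xi}|}{W_{k-1}}\Big).
\]

\begin{lemma}\label{lem:wiring}
There is a wiring with the following property. Whenever $|U|\ge W_k/4$ and $\pi=\pi(\mathcal G,U)\ge\mu$, all but at most $K|U|/W_k$ gadgets at level $k+1$ are missed by at least $\pi W_k/2$ members of $\mathcal G$.
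\end{lemma}
\begin{IEEEproof}
Choose all values $h_{G,\xi}(G')$ independently and uniformly. Fix $\mathcal G$ and $U$. The number of gadgets that miss $G'$ is a sum of independent indicators with mean $\pi W_k$. So $G'$ is an exception with probability at most $e^{-\mu W_k/8}$, independently for different $G'$.

By \eqref{eq:growth}, the probability of at least $j$ exceptions is at most
\[
(ne^{-\mu W_k/8})^j\le e^{-j\mu W_k/16}.
\]
For $j\ge K|U|/W_k$, this is at most $n^{-3|U|}$. There are at most $2^{W_k}n^v\le(16n)^v$ pairs $(\mathcal G,U)$ with $|U|=v\ge W_k/4$. Summing over $v$ and $k$ gives a failure probability below $1$.
\end{IEEEproof}

Fix such a wiring, and assume the event of Lemma~\ref{lem:luck}. We show that no packet $p$ with $R(p)\le R$ is delivered in the period. Then, by \eqref{eq:budget}, at most $dT/R=\theta T/4$ packets are delivered. At least $\theta T/2$ arrive, so part (a) follows.

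Let $G$ be a gadget at level $k\ge1$ and let $I$ be a $k$-phase. Let $x(G,I)$ be the fraction of the active nodes of $G$ that first receive $p$ during $I$. Put $\ell(G,I)=-\ln(1-x(G,I))$, and note that $\ell\le2x$ when $x\le1/2$. We construct sets $\mathcal B_k$ of at most $\beta W_k$ gadgets at level $k$. For a union $J$ of $k$-phases, define
\[
\mathcal L_k(J)=\frac1{W_k}\sum_{G\notin\mathcal B_k}\ \sum_{I\subseteq J}\ell(G,I).
\]
Write $\mathcal L_k$ for its value on the whole period. We prove by induction that
\begin{equation}\label{eq:pot}
\mathcal L_k\le2(1-2\beta)^{-k}\sum_{i=1}^kR_i(p)\qquad(1\le k<d).
\end{equation}
Since $(1-2\beta)^d\ge3/4$, the right side is at most $8R/3$.

For $k=1$, take $\mathcal B_1=\emptyset$. Only lucky level-$0$ gadgets can send $p$, so $x\le\beta$ and $\mathcal L_1\le2R_1(p)$.

Assume \eqref{eq:pot} for some $k<d$, and let $J$ be a $(k+1)$-phase. Let $\mathcal G_J$ consist of the level-$k$ gadgets that are neither in $\mathcal B_k$ nor lucky in $J$. Then $|\mathcal G_J|\ge(1-2\beta)W_k$. Let $U_J$ be the set of their nodes that first receive $p$ during $J$. A member of $\mathcal G_J$ can send $p$ during $J$ only from a node of $U_J$.

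Each symbol is active in at most one $k$-phase of $J$. Hence Jensen's inequality gives
\begin{align}
\pi_J:=\pi(\mathcal G_J,U_J)&=\frac1{W_k}\sum_{G\in\mathcal G_J}e^{-\sum_{I\subseteq J}\ell(G,I)}\notag\\
&\ge(1-2\beta)\,e^{-\mathcal L_k(J)/(1-2\beta)}\ge\mu.\label{eq:jensen}
\end{align}

Call $J$ \emph{heavy} if $x(G',J)>1/2$ for some gadget $G'$ at level $k+1$. In that case more than $W_k/2$ gadgets send $p$ during $J$, so $|U_J|\ge(1/2-2\beta)W_k\ge W_k/4$. Let $\mathcal B_{k+1}$ be the union, over all heavy $J$, of the exceptions in Lemma~\ref{lem:wiring} for $(\mathcal G_J,U_J)$. The sets $U_J$ are disjoint, so by \eqref{eq:growth}
\[
|\mathcal B_{k+1}|\le KRW_{k-1}\le\beta W_{k+1}.
\]

Let $G'\notin\mathcal B_{k+1}$ and suppose $x(G',J)>1/2$. A gadget that misses $G'$ does not send $p$ to it during $J$. Hence $1-x(G',J)\ge\pi_J/2$. By \eqref{eq:jensen} and $\ln\frac2{1-2\beta}\le1$,
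\begin{equation}\label{eq:onestep}
\ell(G',J)\le2x(G',J)+\frac{\mathcal L_k(J)}{1-2\beta}.
\end{equation}
This also holds when $x(G',J)\le1/2$. If $k+1<d$, summing over $G'$ and $J$ gives
\[
\mathcal L_{k+1}\le2R_{k+1}(p)+\frac{\mathcal L_k}{1-2\beta},
\]
which proves \eqref{eq:pot} for $k+1$.

If $k+1=d$, then $J$ is the whole period. By \eqref{eq:onestep}, $\ell(G',J)$ is finite for every $G'\notin\mathcal B_d$. So some destination does not receive $p$.

\subsection{Part (b)}
Let $\lfloor(1-\epsilon)q\rfloor$ packets arrive per frame, and set
\[
d=\lfloor1/(64\epsilon)\rfloor,\quad R=d+4,\quad W_k=W=\lceil8d^2\log_2n\rceil.
\]
Let every wiring map be a bijection.

Give each gadget $G$ at levels $1,\dots,d-1$ a further $m=\lceil3W^5\ln n\rceil$ destinations of its own. For each symbol, each of these destinations has a link from one node of $G$ with that symbol. The link is on once per beat while the symbol is active, in the slot in which $G$ sends. The clairvoyant schedule and the coded policy serve these destinations too. Since $d\le n^{1/20}$, the network has at most $n$ nodes and \eqref{eq:cond} holds, for large $n$.

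We choose the new links so that any set $U$ of at most $2W$ nodes of $G$ that has a link to all $m$ destinations contains all $W$ nodes of some symbol. To see that this is possible, choose the tails of the links independently and uniformly. Let $U$ contain a fraction $x_\xi\le1-1/W$ of the nodes of each symbol $\xi$, with $\sum_\xi x_\xi\le2$. By concavity, $\ln(1-x_\xi)\ge-2x_\xi\ln W$. So a given destination has no link from $U$ with probability at least $W^{-4}$. Thus $U$ reaches all $m$ destinations with probability at most $n^{-3W}$, and there are at most $n^{2W}$ sets $U$.

Let $p$ be delivered in the period. In every gadget at levels $1,\dots,d-1$, either all nodes of some symbol receive $p$, or more than $2W$ nodes do. In particular $R_k(p)\ge1$ at these levels. Put
\[
e(p)=\sum_{k=1}^{d-1}\big(R_k(p)-1\big).
\]

Assume the event of Lemma~\ref{lem:luck}, and suppose for a contradiction that at least $(1-2\epsilon)T$ packets are delivered. By \eqref{eq:budget}, their values $e(p)$ sum to at most $2\epsilon dT\le T/32$. So at most $T/4$ of them have $e(p)>1/8$. Also, at most $T/4$ of them have $R_0(p)>4$. Fix a delivered packet $p$ with neither property. Then $R(p)\le R$.

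In each gadget above level $0$, choose a \emph{main} symbol all of whose nodes receive $p$, if there is one. Let $\nu_kW^2$ be the number of level-$k$ nodes that receive $p$ and do not have a main symbol. For $1\le k<d$, the dichotomy above gives $\nu_k\le2(R_k(p)-1)$. Hence $\sum_{k=1}^{d-1}\nu_k\le1/4$.

The \emph{opening phase} of a level-$k$ gadget with a main symbol is the first $k$-phase in which a node with that symbol receives $p$. Call a node with a main symbol \emph{prompt} if it receives $p$ in the opening phase of its gadget. Let $\psi_kW^2$ be the number of prompt nodes at level $k$. Then $\psi_1\le\beta$ by Lemma~\ref{lem:luck}. Also $\psi_d=1$, because the period is a single $d$-phase.

Consider a prompt node of a gadget $G'$ at level $k+1$, where $1\le k<d$, and let $J$ be the opening phase of $G'$. The node receives $p$ during $J$ from a node $v$ of some gadget $G$. There are three cases.
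\begin{itemize}
\item $G$ is lucky in $J$. This accounts for at most $\beta W$ nodes of $G'$.
\item The symbol of $v$ is not the main symbol of $G$.
\item The symbol of $v$ is main and $G$ is not lucky in $J$. Then no node of $G$ with this symbol received $p$ before $J$. The symbol is active in only one $k$-phase of $J$, so $v$ is prompt.
\end{itemize}
Since the wiring maps are bijections, $v$ serves only $G'$. It therefore accounts for at most one prompt node at level $k+1$. It follows that
\[
\psi_{k+1}\le\psi_k+\nu_k+\beta.
\]
Thus $1=\psi_d\le d\beta+1/4=3/8$, a contradiction.

So fewer than $(1-2\epsilon)T$ packets are delivered. At least $(1-\epsilon)T-T/q\ge(1-3\epsilon/2)T$ packets arrive. The backlog at the end of the period is at least $\epsilon T/2$, which completes the proof.

\end{document}
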